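\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf Halving the Exponent for Generalised $k$-Steiner Tree Problems in Normed Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalised $k$-Steiner tree problem asks for a cheapest tree interconnecting $n$ points of a normed plane with the help of at most $k$ further points. Brazil, Ras, Swanepoel and Thomas solved such problems in $O(n^{2k})$ time for fixed $k$, under restrictions on the norm which they verified for polygonal and elliptical unit balls. We give an exact algorithm running in $O(n^{k+1+\varepsilon})$ time for any fixed $\varepsilon>0$. It applies to every semialgebraic norm and every separable semialgebraic cost, such as the total length or the sum of the $p$-th powers of the edge lengths for rational $p>0$. We also show that separability cannot be dropped when the cost is accessed through evaluations and a fixed topology solver. In that model $\Omega(n^{2k})$ queries are necessary, even in the Euclidean plane and for costs that are monotone functions of two sums over the edges.

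\medskip

\noindent\textit{Keywords:} $k$-Steiner tree; power-$p$ Steiner problem; normed plane; lower envelope; query complexity
\end{abstract}

\section{Introduction}

In a \textit{geometric Steiner tree problem} we are given a set $X$ of $n$ \textit{terminals} in the plane, and we seek a cheapest tree containing them. The tree may have additional nodes, called \textit{Steiner points}, which can be placed anywhere. Common choices of cost are the total length, the sum of the $p$-th powers of the edge lengths (the \textit{power-$p$} cost), and the length of the longest edge (the \textit{bottleneck} cost). In a \textit{$k$-Steiner tree problem} the number of Steiner points is at most a constant $k$.

Georgakopoulos and Papadimitriou \cite{georg} solved the Euclidean problem for total length and $k=1$ in $O(n^2)$ time. They divide the plane into $O(n^2)$ regions, in each of which a Steiner point has a constant number of possible terminal neighbours. Brazil, Ras, Swanepoel and Thomas \cite{brst} extended the method to every fixed $k$, to other norms, and to symmetric costs for which some optimal tree is a minimum spanning tree on its nodes. Their algorithm tries every assignment of regions to Steiner points and takes $O(n^{2k})$ time. It requires the regions to be polygonal, and they left open the case of unit balls that are neither polygons nor ellipses.

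Faster algorithms are known in special cases. For the bottleneck cost in $\ell_p$ planes there are the algorithms of Bae et al.\ \cite{bae} and the $k^{O(k)}n^{O(1)}$ algorithm of Bandyapadhyay et al.\ \cite{band}. Bose, D'Angelo and Durocher \cite{bose} obtain $O(n^k)$ time for $k>1$ when the Steiner points must lie on a given line. Bhore, Kisfaludi-Bak, Marx and Odak \cite{bhore} show that the Euclidean length problem is fixed-parameter tractable if the Steiner points come from a given finite set, or if the terminals lie on a grid of polynomial size. They also show that it is W[1]-hard in general, so the exponent of $n$ must grow with $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$. For the generalised problem we know of no published improvement on $O(n^{2k})$.

We lower this bound to $O(n^{k+1+\varepsilon})$, which is an improvement for every $k\geq2$ (Theorem~\ref{main}). The norm may be any semialgebraic norm. The cost must be \textit{separable}: it is obtained by applying a nondecreasing function to each edge length and combining the results by an operation such as addition. We then ask whether the same bound holds for all the costs admitted in \cite{brst}. That paper treats the cost as a black box with a solver for fixed topologies, and in this setting the answer is no. The exponent $2k$ is optimal as soon as the cost depends on two sums over the edges instead of one (Theorem~\ref{lower}).

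The algorithm builds subtrees from the leaves upwards, as in \cite{bae,band,bhore}. The cost of a subtree is a function of the position of its parent, and we would like to discard any subtree that is nowhere the cheapest. This is not legitimate in general, because subtrees with different terminals make different edges of the minimum spanning tree of $X$ redundant. In the discrete problem, Bhore et al.\ overcome this difficulty with representative families. We show instead that subtrees with $j$ Steiner points fall into only $O(n^j)$ \textit{types}, and that a subtree of an optimal tree can be exchanged for any other of its type. Within a type, discarding is safe. A bound on overlays of lower envelopes then shows that each further Steiner point multiplies the number of surviving subtrees by about $n$ rather than $n^2$.

Section~\ref{prelim} contains definitions and describes the optimal tree that we aim for. Section~\ref{overlay} deals with overlays, Section~\ref{exchange} with the exchange of terminals, and Section~\ref{branches} with subtrees and their types. The algorithm is presented and analysed in Section~\ref{algorithm}. Section~\ref{nonsep} treats costs that are not separable.

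\section{Preliminaries}\label{prelim}

Fix $k\geq1$ and a norm $\|\cdot\|$ on $\R^2$ whose unit ball is semialgebraic. Polygonal norms, elliptical norms and $\ell_p$ norms with $p$ rational are examples. Let $X$ consist of $n\geq2$ distinct terminals, indexed in some order. A \textit{cost function} $\alpha$ assigns a real number to each finite sequence of nonnegative reals, and $\alpha(T)$ denotes its value on the edge lengths of a tree $T$. The \textit{generalised $k$-Steiner tree problem} is to minimise $\alpha(T)$ over all trees whose nodes are the terminals and at most $k$ Steiner points. Nodes are allowed to coincide in position.

We call $\alpha$ \textit{monotone} if it is symmetric, continuous, nondecreasing in each entry, and does not increase when an entry is deleted. We use two standard properties of a minimum spanning tree. Its sorted edge lengths are entrywise at most those of any other spanning tree on the same nodes. Also, every edge on its path between nodes $u$ and $v$ has length at most $\|u-v\|$. By the first property, a minimum spanning tree minimises every monotone cost on a given node set. Monotone costs are therefore $\ell_1$-optimisable in the sense of \cite{brst}.

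\medskip
\noindent\textbf{Definition.} A cost function is \textit{separable} if
\[
\alpha(t_1,\dots,t_m)=\varphi(t_1)\oplus\cdots\oplus\varphi(t_m),
\]
where $\varphi:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and semialgebraic, and $\oplus$ is a continuous semialgebraic operation on $[0,\infty)$ that is commutative, associative, nondecreasing in each argument, and has identity $0$.
\medskip

Separable costs are monotone. Taking $\varphi(t)=t^p$ with $p>0$ rational and $\oplus=+$ gives the power-$p$ cost, and taking $\oplus=\max$ gives the bottleneck cost. No convexity is assumed.

We use the real RAM model customary for algebraic arrangements. A first-order formula of constant size over the reals can be decided in constant time, and a point satisfying it can be found in constant time; see \cite{bpr}. Implied constants may depend on $k$, $\varepsilon$, the norm, $\varphi$ and $\oplus$.

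As in \cite{yao,georg,brst}, we locate the neighbours of a node by means of cones. Cover the plane by closed convex cones $K_1,\dots,K_q$ with apex at the origin, so narrow that any two unit vectors in the same cone are at distance at most $1/8$. Here $q$ is a constant. If $u,v\in K_i$ and $0<\|v\|\leq\|u\|$, then applying the triangle inequality through the point $(\|v\|/\|u\|)u$ gives
\begin{equation}\label{cone}
\|u-v\|\leq\|u\|-\tfrac78\|v\|.
\end{equation}
Let $\Delta$ be the diameter of $X$, and let $Z$ be the closed ball of radius $(k+1)\Delta$ about the first terminal.

\begin{lemma}\label{optimal}
For every monotone cost there is an optimal tree $T^*$ with the following properties.
\begin{enumerate}
\item[(a)] It is a minimum spanning tree on its nodes. These are distinct points, and all of them lie in $Z$.
\item[(b)] Each Steiner point $s$ has at most one neighbour in each cone $s+K_i$. If that neighbour is a terminal, then it is the terminal of least index among those nearest to $s$ in the cone.
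\end{enumerate}
\end{lemma}

\begin{proof}
Take any feasible tree, replace it by a minimum spanning tree on its nodes, and repeatedly delete Steiner points that are leaves. The cost does not increase, and the result is still a minimum spanning tree. Every edge now lies on a path between two terminals, so it has length at most $\Delta$. Hence all nodes lie in $Z$. By compactness an optimal tree exists.

Choose one with as few Steiner points as possible, and number its Steiner points after the terminals. Order the pairs of nodes by length, breaking ties lexicographically, and let $T^*$ be the minimum spanning tree for this order. It has no Steiner leaf, so its nodes lie in $Z$. If two nodes coincided, then $T^*$ would have an edge of length zero at a Steiner point, and contracting it would contradict our choice. This proves (a).

Let $u$ be a neighbour of $s$ in $s+K_i$. Suppose that the cone contains a node $v\neq s$ such that the pair $sv$ precedes $su$. By (\ref{cone}) we have $\|u-v\|<\|u-s\|$. So $su$ is the last edge of the triangle $suv$ in our order, and cannot belong to $T^*$. Thus $su$ is the first pair joining $s$ to a node of the cone, which proves (b).
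\end{proof}

\section{Overlays of Minimisation Diagrams}\label{overlay}

The \textit{minimisation diagram} of a family of partial functions on $\R^2$ is the subdivision of the plane according to which function is smallest. We use the following result of Agarwal, Schwarzkopf and Sharir.

\begin{theorem}\label{ass}\cite{ass}
Consider two families of at most $n$ bivariate algebraic functions of constant degree, in general position, each defined on a region bounded by a constant number of algebraic arcs of constant degree. For every $\varepsilon>0$, the overlay of their minimisation diagrams has complexity $O(n^{2+\varepsilon})$, and each diagram can be constructed in $O(n^{2+\varepsilon})$ time.
\end{theorem}

We need a version that allows ties and accounts for every point of the plane. Call a partial function on $\R^2$ \textit{tame} if it is continuous on a closed domain and its graph is semialgebraic of constant description complexity. The \textit{winner} at $y$ of an indexed family is the function of least index among those with the smallest value at $y$. If no member is defined at $y$, there is no winner.

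\begin{lemma}\label{winners}
Suppose we are given a constant number of families, each consisting of at most $n$ tame functions. In $O(n^{2+\varepsilon})$ time we can compute a list which, for every $y\in\R^2$, contains the tuple of winners of the families at $y$.
\end{lemma}

\begin{proof}
For $\delta_1,\delta_2>0$, replace the $i$-th function $f$ of each family by
\[
\tilde f(y)=i\delta_1+\min\{f(z):z\in\operatorname{dom}f,\ \|z-y\|\leq\delta_2\},
\]
defined wherever the set on the right is nonempty. Fix $y$. If $\delta_1$ is small, the terms $i\delta_1$ make each winner at $y$ the unique minimiser in its family. Now let $\delta_2\to0$ and consider the ball of radius $\delta_2$ about $y$. If $y\in\operatorname{dom}f$, then $\tilde f$ is defined on this ball and tends uniformly to $f(y)+i\delta_1$. Otherwise $\tilde f$ is eventually undefined throughout the ball. So the winners at $y$ win by a positive margin on an open set. There are finitely many tuples, so one choice of $\delta_2\ll\delta_1$ serves for all of them.

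Each $\tilde f$ is semialgebraic of constant complexity. Outside a set of dimension at most one, it therefore consists of $O(1)$ algebraic patches. A tuple that wins by a positive margin on an open set still wins on an open set after a sufficiently small perturbation of the patches into general position (see \cite[Chapter~7]{sa}). It then labels a face of the overlay of all the diagrams. As usual, $\delta_1$, $\delta_2$ and this last perturbation are handled symbolically. Each primitive operation involves $O(1)$ functions and still takes constant time.

Every vertex of the overlay is a vertex of the overlay of two of the diagrams. By Theorem~\ref{ass} the overlay has complexity $O(n^{2+\varepsilon})$. We construct the diagrams, overlay them by a plane sweep, and list the labels of the faces. The logarithmic factor from the sweep is absorbed by adjusting $\varepsilon$.
\end{proof}

For $1\leq i\leq q$, the $i$-th \textit{cone family} consists of the functions $y\mapsto\|x-y\|$ with domain $x-K_i$, one for each $x\in X$. By Lemma~\ref{optimal}(b), every terminal neighbour of a Steiner point $s$ of $T^*$ is the winner of a cone family at $s$. These families take the place of the oriented Dirichlet cell partitions of \cite{georg,brst}.

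\section{Reattaching a Minimum Spanning Tree}\label{exchange}

We first give a condition under which the terminal ends of many edges can be changed at once without disconnecting the tree.

\begin{lemma}\label{reattach}
For each edge $sx$ of $T^*$ joining a Steiner point $s$ to a terminal $x$, choose a terminal $x'$ with $\|x-x'\|<\|s-x\|$. Replacing every such edge $sx$ by $sx'$ yields a spanning tree on the same nodes.
\end{lemma}

\begin{proof}
The number of edges, counted with multiplicity, is unchanged. So it suffices to show that the ends of each edge of $T^*$ are connected in the new graph. We use induction on the length of the edge, and need only consider a replaced edge $sx$. Every edge on the path of $T^*$ from $x$ to $x'$ has length at most $\|x-x'\|<\|s-x\|$. By induction $x$ is connected to $x'$, and $x'$ is adjacent to $s$.
\end{proof}

A Steiner point can have $\Theta(n^2)$ different tuples of terminal neighbours as it moves through the plane. We now show that, up to the changes permitted by Lemma~\ref{reattach}, there are only $O(n)$. The construction is in the spirit of approximate Voronoi diagrams \cite{harpeled}, and uses the farthest-point order of Gonzalez \cite{gonzalez}.

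Let $p_1$ be any terminal and put $r_1=\infty$. For $h\geq2$, let $p_h$ be a terminal farthest from $\{p_1,\dots,p_{h-1}\}$, and let $r_h$ be its distance from that set. Then $r_1\geq r_2\geq\dots\geq r_n>0$, and $\|p_a-p_b\|\geq r_b$ whenever $a<b$. Moreover, for any $\rho>0$, every terminal is within distance $\rho$ of some $p_a$ with $r_a>\rho$. Define the \textit{label} of a point $y\in\R^2$ to be
\[
h(y)=\max\{h:\|y-p_h\|\leq7r_h\}.
\]
It identifies the winner at $y$ of the \textit{label family}, whose $h$-th member is the constant function $-h$ on the domain $\{y:\|y-p_h\|\leq7r_h\}$.

\begin{lemma}\label{scale}
If $x,x'$ are distinct terminals and $\|y-x\|\leq\|x-x'\|$, then $r_{h(y)}\leq\frac53\|x-x'\|$.
\end{lemma}

\begin{proof}
Put $d=\|x-x'\|$. Choose $p_a$ and $p_b$ within distance $d/3$ of $x$ and $x'$ respectively, with $r_a,r_b>d/3$. Then $a\neq b$. For $l=\max\{a,b\}$ we have
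\[
r_l\leq\|p_a-p_b\|\leq\tfrac53d
\qquad\text{and}\qquad
\|y-p_l\|\leq\tfrac73d<7r_l .
\]
Hence $h(y)\geq l$, and so $r_{h(y)}\leq r_l\leq\frac53d$.
\end{proof}

For each label $h$ we define a collection $\mathcal Q_h$ of $O(1)$ subsets of $X$, called \textit{cells}. Let $\mathcal Q_1=\{X\}$. For $h\geq2$, put $R=7r_h$ and form cells of two kinds.
\begin{enumerate}
\item Cover the ball of radius $16R$ about $p_h$ by $O(1)$ balls of radius $r_h/4$, using a scaled copy of one fixed cover. The terminals in each small ball form a \textit{near cell}.
\item Suppose that the cone $p_h+K_i$ contains terminals at distance more than $16R$ from $p_h$, and let $D$ be the least such distance. The terminals of the cone whose distance from $p_h$ lies in $[D,D+2R]$ form a \textit{far cell}.
\end{enumerate}
The order and all the cells can be computed in $O(n^2)$ time.

\begin{lemma}\label{cells}
Let $sx$ be an edge of $T^*$ joining a Steiner point $s$ to a terminal $x$. Then there is a cell $Q\in\mathcal Q_{h(s)}$ such that $x\in Q$ and $\|x-x'\|<\|s-x\|$ for all $x'\in Q$.
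\end{lemma}

\begin{proof}
Write $h=h(s)$, and recall that $s\neq x$. By Lemma~\ref{scale}, any terminal $x'$ with $\|x-x'\|\geq\|s-x\|$ satisfies $\|x-x'\|\geq\frac35r_h$. If $h=1$ there is no such terminal, and we take $Q=X$. If $h\geq2$ and $\|x-p_h\|\leq16R$, we take a near cell containing $x$, which has diameter at most $r_h/2$.

Now suppose that $d=\|x-p_h\|>16R$. Choose $i$ with $x\in p_h+K_i$. Let $D$ be as in the definition of the far cell $Q$ of this cone, and let $z\in Q$ be at distance $D$ from $p_h$. We have $\|s-p_h\|\leq R$, so $\|s-x\|\geq d-R$. If $d>D+2R$, then by (\ref{cone})
\[
\|s-z\|\leq D+R<d-R
\qquad\text{and}\qquad
\|x-z\|\leq d-\tfrac78D<d-R .
\]
This makes $sx$ the unique longest edge of the triangle $sxz$, which is impossible in a minimum spanning tree. Hence $x\in Q$. By (\ref{cone}) again, the diameter of $Q$ is at most
\[
D+2R-\tfrac78D<\tfrac14D<D-R\leq\|s-x\|,
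\]
as required.
\end{proof}

\section{Branches with a Fixed Topology}\label{branches}

In this section and the next, $\alpha$ is separable. A \textit{branch} of \textit{order} $j\leq k$ is a rooted tree with $j$ Steiner nodes, one of which is the root, and whose remaining nodes are leaves and are terminals. The Steiner nodes have no positions yet. Each of them has at most $q$ children and carries a label $h\in\{1,\dots,n\}$. Each terminal child $x$ of a node labelled $h$ carries a cell $Q\in\mathcal Q_h$ with $x\in Q$.

The \textit{type} of a branch is obtained by forgetting the terminals while keeping the rooted tree, the labels and the cells. There are $O(1)$ possible trees, $n^j$ choices of labels, and then $O(1)$ choices of cells. So there are $O(n^j)$ types of order $j$.

For a branch $P$, let $g_P(y)$ be the least cost of $P$ when its root is placed at $y$ and its other Steiner nodes are placed in $Z$. Let
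\[
f_P(y)=\min_{z\in Z}\ \varphi(\|y-z\|)\oplus g_P(z).
\]
This is the least cost of $P$ together with an edge to a parent at $y$. Both functions are continuous on $\R^2$ because $Z$ is compact. They are defined by first-order formulas of constant size, so they are tame by quantifier elimination.

Suppose that the root of $P$ has terminal children $x_1,\dots,x_a$, and that its other children are the roots of branches $P_1,\dots,P_d$. The Steiner nodes of different $P_i$ can be placed independently, and $\oplus$ is nondecreasing. Therefore
\begin{equation}\label{recur}
g_P(y)=\bigoplus_{i=1}^a\varphi(\|y-x_i\|)\ \oplus\ \bigoplus_{i=1}^df_{P_i}(y).
\end{equation}

A \textit{component} of $T^*$ consists of a maximal connected set of Steiner points together with all edges incident to them. Root each component at one of its Steiner points. Give each Steiner point $s$ the label $h(s)$, and give each of its terminal children the cell provided by Lemma~\ref{cells}. The part of the component consisting of $s$ and its descendants is then a branch, which we denote by $P^*_s$. Let $c(s)$ be its cost as it is placed in $T^*$.

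\section{The Main Algorithm}\label{algorithm}

The algorithm is shown in Table~\ref{table}. It builds a list $L_j$ of branches of order $j$ for each $j\leq k$. Every list is cut into \textit{blocks}. A block is a set of at most $n$ branches of one type, and we regard it as the family of their functions $f_P$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|p{10.6cm}|}
\hline
\multicolumn{2}{|c|}{\textbf{Algorithm $k$-BRANCH}}\\
\hline
\multicolumn{2}{|l|}{\textbf{Input:} A set $X$ of $n$ terminals.}\\
\multicolumn{2}{|l|}{\textbf{Output:} A cheapest tree on $X$ and at most $k$ Steiner points.}\\
\hline
\textbf{Step}&\textbf{Description}\\
\hline
1&Compute $Z$, the farthest-point order, the cells, and a minimum spanning tree $T_0$ on $X$.\\[1mm]
2&For $j=1,\dots,k$, perform Steps 2a and 2b.\\[1mm]
2a&For each sequence of blocks $G_1,\dots,G_d$ with $0\leq d\leq q$ whose orders sum to $j-1$, apply Lemma~\ref{winners} to the label family, the cone families, and $G_1,\dots,G_d$. For each listed tuple $(h;x_1,\dots,x_q;P_1,\dots,P_d)$, add to $L_j$ every branch whose root has label $h$, sub-branches $P_1,\dots,P_d$, and terminal children taken from $x_1,\dots,x_q$, with any admissible cells.\\[1mm]
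2b&Sort $L_j$ by type, and cut the branches of each type into as few blocks as possible.\\[1mm]
3&For each type $\sigma$ that occurs, select the listed branch $P$ of that type for which $\min_{y\in Z}g_P(y)$ is least. Record an optimal placement $S_\sigma$ of its Steiner nodes in $Z$.\\[1mm]
4&For each sequence of such types with total order at most $k$, including the empty sequence, compute a minimum spanning tree on $X$ and the points of the corresponding $S_\sigma$. Return the cheapest of these trees under $\alpha$.\\
\hline
\end{tabular}
\end{center}
\caption{Algorithm $k$-BRANCH}\label{table}
\end{table}

\begin{lemma}\label{survive}
Let $s$ be a Steiner point of $T^*$, and let $j$ be the order of $P^*_s$. Then $L_j$ contains a branch $P$ of the same type as $P^*_s$ with $g_P(s)\leq c(s)$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $s_1,\dots,s_d$ be the Steiner children of $s$, where possibly $d=0$. By induction there is a listed branch $P_i'$ of the same type as $P^*_{s_i}$ with $g_{P_i'}(s_i)\leq c(s_i)$. Let $G_i$ be its block, and let $P_i$ be the winner of $G_i$ at $s$. Then $P_i$ has the same type as $P_i'$. Since $s_i\in Z$,
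\begin{equation}\label{child}
f_{P_i}(s)\leq f_{P_i'}(s)\leq\varphi(\|s-s_i\|)\oplus c(s_i).
\end{equation}
When Step 2a processes $G_1,\dots,G_d$, it lists the tuple of winners at $s$. This tuple contains $h(s)$, the branches $P_i$, and every terminal child of $s$. So $L_j$ receives the branch $P$ whose root has label $h(s)$, sub-branches $P_1,\dots,P_d$, and the same terminal children and cells as $s$. This branch has the type of $P^*_s$. By (\ref{recur}) and (\ref{child}), $g_P(s)\leq c(s)$.
\end{proof}

\begin{proposition}\label{correct}
Algorithm $k$-BRANCH returns an optimal tree.
\end{proposition}

\begin{proof}
Every tree considered in Step 4 is feasible. Consider a component of $T^*$ with root $s$. By Lemma~\ref{survive}, Step 3 selects a branch of the same type as $P^*_s$, and places it at cost at most $c(s)$.

Replace all components of $T^*$ simultaneously by the selected branches, keeping the edges between terminals. Since the types agree, the effect on the abstract graph is to replace each edge $sx$ from a Steiner point to a terminal by an edge $sx'$, where $x'$ lies in the cell assigned to $x$. By Lemmas~\ref{cells} and~\ref{reattach}, the result is a spanning tree. With its Steiner nodes in the recorded positions, it costs at most $\alpha(T^*)$. Step 4 examines a minimum spanning tree on these same nodes, and that tree costs no more.
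\end{proof}

\begin{proposition}\label{time}
For every fixed $\varepsilon>0$, Algorithm $k$-BRANCH runs in time $O(n^{k+1+k\varepsilon}\log n)$.
\end{proposition}

\begin{proof}
We show by induction on $j$ that $L_j$ is generated in $O(n^{j+1+j\varepsilon})$ time and has $O(n^{j(1+\varepsilon)})$ blocks. By the inductive hypothesis, Step 2a considers $O(n^{(j-1)(1+\varepsilon)})$ sequences of blocks. Each sequence takes $O(n^{2+\varepsilon})$ time by Lemma~\ref{winners}, and each tuple produces $O(1)$ branches. This gives the time bound, which also bounds $|L_j|$. The number of blocks is at most $|L_j|/n$ plus the number of types of order $j$. It is therefore $O(n^{j+j\varepsilon})+O(n^j)$, which completes the induction.

Sorting in Step 2b costs an extra logarithmic factor. Step 1 takes $O(n^2)$ time, and Step 3 takes constant time per branch. Step 4 considers $O(n^k)$ sequences. For each of them a minimum spanning tree can be found among the edges of $T_0$ and the $O(n)$ edges incident to Steiner points. Finding it and evaluating its cost takes $O(n\log n)$ time.
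\end{proof}

Since $\varepsilon$ is arbitrary, the two propositions give our main result.

\begin{theorem}\label{main}
For every semialgebraic norm on $\R^2$, every separable cost function, and all fixed $k\geq1$ and $\varepsilon>0$, the generalised $k$-Steiner tree problem can be solved exactly in $O(n^{k+1+\varepsilon})$ time.
\end{theorem}

\section{Cost Functions That Are Not Separable}\label{nonsep}

Now let $\alpha$ be a monotone cost that is accessible only through two kinds of \textit{query}. A \textit{value query} returns the value of $\alpha$ on any given sequence. A \textit{topology query} specifies a tree spanning $X$ and at most $k$ unplaced Steiner points, and returns an optimal placement and its cost. The second kind is the fixed topology solver of \cite[Restriction~4]{brst}, applied to the whole tree because the cost need not split over its parts.

We first note that the enumeration of \cite{brst} extends to every semialgebraic norm.

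\begin{proposition}\label{upper}
For every semialgebraic norm and every fixed $\varepsilon>0$, an optimal tree can be found with $O(n^{2k+\varepsilon})$ queries.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{winners} to the cone families, with $\varepsilon/k$ in place of $\varepsilon$. Assign a listed tuple to each of at most $k$ Steiner nodes in every possible way. For each assignment, consider the $O(1)$ forests $F$ whose edges join Steiner nodes to each other or to terminals of their tuples, and in which every Steiner node is connected to a terminal. Complete $F$ to a spanning tree by adding edges between terminals in increasing order of length, as in Kruskal's algorithm, and query this topology.

By Lemma~\ref{optimal}, one of these forests consists of the edges of $T^*$ at Steiner points. The tree $T^*$ is a shortest completion of that forest, and all shortest completions have the same edge lengths. So the cheapest answer is optimal.
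\end{proof}

An optimal tree for the cost $\sum_e\varphi(\|e\|)$ is also optimal for every nondecreasing function of this sum. Theorem~\ref{main} therefore handles such costs without any knowledge of the outer function. With two sums the situation is different.

\begin{theorem}\label{lower}
For every fixed $k\geq1$ there are continuous nondecreasing semialgebraic functions $\varphi,\psi\geq0$, and arbitrarily large terminal sets in the Euclidean plane, with the following property. Any algorithm, deterministic or randomised, that finds an optimal tree with probability at least $1/2$ for every cost of the form
\[
\alpha(T)=\gamma\Big(\sum_{e\in E(T)}\varphi(\|e\|),\ \sum_{e\in E(T)}\psi(\|e\|)\Big),
\]
with $\gamma$ continuous, piecewise linear and nondecreasing in each argument, must make $\Omega(n^{2k})$ queries in the worst case. This holds even if $X$, $\varphi$ and $\psi$ are known.
\end{theorem}

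We construct a cost with $\Omega(n^{2k})$ optimal trees, and then perturb it in favour of a hidden one. The ties come from Viviani's theorem that the distances from an interior point to the sides of an equilateral triangle have constant sum. Rows of terminals perpendicular to the edges of a Steiner tree also appear in the hardness proof of \cite{bhore}.

Let $u_1=(0,1)$, $u_2=(-\frac{\sqrt3}2,-\frac12)$ and $u_3=(\frac{\sqrt3}2,-\frac12)$, and let $w_i$ be $u_i$ rotated through a right angle anticlockwise. Then $\sum_iu_i=\sum_iw_i=0$. Fix a positive integer $m$ and algebraically independent numbers $\eta_1,\dots,\eta_k$ in $(0,\frac1{100m})$. For $1\leq l\leq k$, put $o_l=(10l,0)$ and take the three rows of terminals
\[
C_{l,i}=\{o_l+u_i+a\eta_lw_i:a\in\mathbb Z,\ |a|\leq m\},\qquad i=1,2,3.
\]
For each $l<k$, add $16$ terminals dividing the horizontal segment from $o_l+u_3$ to $o_{l+1}+u_2$ into equal parts. These parts are shorter than $1/2$. In total there are $n=\Theta(m)$ terminals.

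Joining terminals at distance at most $1/2$ divides $X$ into $2k+1$ connected \textit{clusters}. Let $V_{l,i}$ be the cluster containing $C_{l,i}$, so that $V_{l,1}=C_{l,1}$ and $V_{l,3}=V_{l+1,2}$. Distinct clusters are at distance greater than $1.2$, and
\begin{equation}\label{half}
\langle x-o_l,u_i\rangle\geq1\qquad\text{for all }x\in V_{l,i}.
\end{equation}

Writing $t_+=\max\{t,0\}$, define
\[
\theta(t)=(t-\tfrac12)_++20k\,(t-1.1)_+,\qquad
\psi(t)=\tfrac13\big(\min\{t,\tfrac32\}-\tfrac12\big)_+^3,\qquad
\varphi=\theta-\psi .
\]
Both $\varphi$ and $\psi$ vanish on $[0,\frac12]$. Beyond $\frac12$ the slope of $\theta$ is at least $1$ and that of $\psi$ lies in $[0,1]$, so both $\varphi$ and $\psi$ are nondecreasing. Let $\Phi$ and $\Psi$ be their sums over the edges of a tree, and put $\alpha_0=\Phi+\Psi$.

\begin{lemma}\label{rigid}
Every feasible tree $T$ satisfies $\alpha_0(T)\geq3k/2$. Each topology has at most one placement for which equality holds.
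\end{lemma}

\begin{proof}
Suppose that $\alpha_0(T)\leq3k/2$. An edge longer than $1.2$ costs more than $2k$, so there is no such edge. In particular, no edge joins two clusters. Each $V_{l,1}$ is therefore adjacent to a Steiner point $s_l$, which lies within distance $2.3$ of $o_l$. The points $s_1,\dots,s_k$ are distinct, so there are no other Steiner points. They are pairwise nonadjacent, and $s_l$ can be adjacent only to the clusters $V_{l,1},V_{l,2},V_{l,3}$.

Contracting the clusters leaves a connected graph with $3k+1$ nodes and at most $3k$ adjacent pairs. So all these pairs are adjacent. Let $x_{l,i}$ be the neighbour of $s_l$ of least index in $V_{l,i}$. By (\ref{half}) and $\sum_iu_i=0$,
\[
\sum_{i=1}^3\|x_{l,i}-s_l\|\geq\sum_{i=1}^3\langle x_{l,i}-s_l,u_i\rangle
=\sum_{i=1}^3\langle x_{l,i}-o_l,u_i\rangle\geq3 .
\]
Since $\theta(t)\geq t-\frac12$, this gives $\alpha_0(T)\geq3k/2$. Equality forces $s_l$ to lie on the line through $x_{l,i}$ in direction $u_i$, for each $i$. These lines are not parallel and are determined by the topology, so the placement is unique.
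\end{proof}

\begin{lemma}\label{many}
On the trees with $\alpha_0(T)=3k/2$, the sum $\Psi$ takes at least $(m^2/6)^k$ distinct values.
\end{lemma}

\begin{proof}
For each $l$, choose integers $a_1,a_2,a_3\in[-m,m]$ with sum zero. There are at least $m^2$ choices. Each determines a different point $s_l$ with $\langle s_l-o_l,w_i\rangle=a_i\eta_l$ for all $i$. Put $t_{l,i}=\langle s_l-o_l,u_i\rangle$, so that $\sum_it_{l,i}=0$. From $u_1=(w_3-w_2)/\sqrt3$ and its cyclic shifts, $t_{l,i}$ is an integer multiple of $\eta_l/\sqrt3$, and $|t_{l,i}|<0.1$.

Join $s_l$ to the three terminals $o_l+u_i+a_i\eta_lw_i$. These edges have lengths $1-t_{l,i}$. Span each cluster by edges of length at most $1/2$. The resulting tree has $\alpha_0=3k/2$ and
\[
\Psi=\frac13\sum_{l,i}\Big(\frac12-t_{l,i}\Big)^3
=\frac k8+\sum_{l=1}^k\Big(\frac12\sum_it_{l,i}^2-\frac13\sum_it_{l,i}^3\Big).
\]
This is a polynomial in $\eta_1,\dots,\eta_k$ with coefficients in $\mathbb Q(\sqrt3)$. By algebraic independence, its value determines $\sum_it_{l,i}^2$ and $\sum_it_{l,i}^3$ for every $l$. Together with $\sum_it_{l,i}=0$, these determine $t_{l,1},t_{l,2},t_{l,3}$ up to order. So each value of $\Psi$ arises from at most $6^k$ choices.
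\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\mathcal B$ be the set of values in Lemma~\ref{many}. It is finite by Lemma~\ref{rigid}, and $|\mathcal B|=\Omega(n^{2k})$. For $b\in\mathcal B$, put $z_b=(3k/2-b,b)$.

For a topology $\mathcal T$, let $R_{\mathcal T}\subset\R^2$ be the set of pairs $(\Phi,\Psi)$ attained by its placements. This set is closed, because $\Phi+\Psi$ tends to infinity when any Steiner point does. By Lemma~\ref{rigid} it contains at most one of the points $z_b$. There are finitely many topologies. Hence, for small enough $\delta>0$, the squares
\[
N_b=\{z:\|z-z_b\|_\infty\leq\delta\},\qquad b\in\mathcal B,
\]
are disjoint, and each $R_{\mathcal T}$ meets at most one of them. Define
\[
\gamma_b(z)=z_1+z_2-\big(\delta-\|z-z_b\|_\infty\big)_+
\qquad\text{and}\qquad
\alpha_b=\gamma_b(\Phi,\Psi).
\]
The subtracted term is $1$-Lipschitz in each coordinate, so $\gamma_b$ is nondecreasing in each. Outside $N_b$ the costs $\alpha_b$ and $\alpha_0$ agree. The optimum of $\alpha_b$ is at most $3k/2-\delta$, so by Lemma~\ref{rigid} every optimal tree for $\alpha_b$ has $(\Phi,\Psi)\in N_b$. In particular, no tree is optimal for two of these costs.

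Fix a correct answer to every query under $\alpha_0$. A value query concerns a single pair $(\Phi,\Psi)$, and a topology query concerns a single set $R_{\mathcal T}$. The fixed answer therefore remains correct under $\alpha_b$ for all but at most one $b$. Let the oracle for $\alpha_b$ give the fixed answer whenever it is correct.

Consider a deterministic algorithm that makes at most $M$ queries, and run it on the fixed answers. For all but at most $M$ values of $b$, it behaves identically under $\alpha_b$. Its output is optimal for at most one of these values. So if $b$ is chosen uniformly from $\mathcal B$, the algorithm succeeds with probability at most $(M+1)/|\mathcal B|$. By averaging, the same bound holds for randomised algorithms. Success with probability $1/2$ thus requires $M\geq|\mathcal B|/2-1$.
\end{proof}

\section{Conclusion}

For separable costs, the exponent $2k$ of Brazil, Ras, Swanepoel and Thomas can be replaced by $k+1+\varepsilon$ in every semialgebraic normed plane. For general monotone costs given as a black box, Proposition~\ref{upper} and Theorem~\ref{lower} show that $2k$ is the correct exponent of the query complexity.

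Several questions remain. We have not determined the best exponent for separable costs, and for particular costs such as the bottleneck it is known to be smaller. Theorem~\ref{lower} does not apply to algorithms that can inspect a formula for the cost. Irrational powers lie outside Theorem~\ref{main}, because Theorem~\ref{ass} concerns algebraic functions. Finally, Lemma~\ref{winners} is the only step of our algorithm that depends on the plane. An analogue of it in $\R^d$ with running time $O(n^{d+\varepsilon})$ would give, by the same argument, an $O(n^{(d-1)k+1+\varepsilon})$ algorithm in dimension $d$.

\end{document}
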